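\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[A virial function and total instability]{A virial function for Lagrangian systems and generic total instability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burgos proved that, for an open and dense set of real analytic potentials of a given order, an equilibrium of an electromagnetic Lagrangian system is totally unstable whenever the magnetism is weak. We give a short proof, in which one explicit function is differentiated once along the motion. The argument also removes the Morse condition from his criterion and bounds the escape time.
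\end{abstract}

\maketitle

\section{Introduction}

The virial $\langle x,\dot x\rangle$ is one of the oldest tools for proving that a particle escapes. If $\ddot x=-\nabla P(x)$ with $P$ homogeneous of degree $k$, then its derivative is $|\dot x|^2-kP(x)$, which is at least $k|h|$ along a motion of energy $h<0$. Such a motion cannot stay bounded.

This inequality does not survive perturbation, since it leaves no margin where $\dot x$ and $P$ are both close to zero. A margin is gained by using instead
\begin{equation}\label{W_intro}
W\,=\,\left\langle\,\lambda\,x-|x|^{2-k}\,\nabla P(x),\ \dot x\,\right\rangle
\end{equation}
with a large constant $\lambda$. The derivative now contains the term $|x|^{2-k}|\nabla P|^2$, which is comparable to $|x|^k$ for generic $P$. A variable metric, higher order terms in the potential and a weak magnetic field contribute only $O(|x|^{k+1})$.

We use this observation to prove the main theorem of Burgos \cite{Burgos}. His proof, the only earlier one we know of, constructs a McGehee blowup, studies chain recurrence for limits of invariant sets, computes the spectra of the boundary fixed points and applies the Hartman--Grobman Theorem. It also requires a Morse genericity result for homogeneous polynomials. None of these steps is needed here. Apart from calculus and the basic theory of differential equations, we use only Cauchy's estimates and the elementary case of Sard's Theorem.

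\subsection{Statement of the results}

Let $(E,g)$ be a real analytic Riemannian manifold of dimension $n$ and let $p\in E$. A function $U$ with $U(p)=0$ and a one-form $\mu$, both real analytic near $p$, give a Lagrangian and its conserved energy,
$$L(x,v)\,=\,g_x(v,v)/2+\mu_x(v)-U(x),\qquad H(x,v)\,=\,g_x(v,v)/2+U(x).$$
Write $l$ and $d$ for the orders of vanishing at $p$ of $U$ and of the coefficients of $\mu$, with $d=\infty$ if $\mu=0$. Following \cite{Burgos}, the \emph{weak magnetism hypothesis} is
\begin{equation}\label{weak}
d\,\geq\,l/2+1,
\end{equation}
and $p$ is called \emph{totally unstable} if it has a neighbourhood $B$ such that $TB$ contains no positive orbit of negative energy.

Let $\mathcal I_k$ be the ideal of real analytic germs vanishing to order at least $k$ at $p$. It carries the same topology as in \cite{Burgos}, recalled in section \ref{generic_section}.

\begin{teo}[Burgos]\label{main}
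Let $k\geq 2$. The ideal $\mathcal I_k$ contains an open and dense set $\mathcal A$ with the following property: $p$ is totally unstable whenever $U\in\mathcal A$ and $\mu$ satisfies \eqref{weak}.
\end{teo}

Call a homogeneous polynomial $P$ on $\R^n$ \emph{non-degenerate} if $\nabla P(x)\neq0$ for all real $x\neq0$. In a chart centered at $p$, let $U_k$ be the degree $k$ term of the Taylor series of $U$. We take
\begin{equation}\label{setA}
\mathcal A\,=\,\{\,U\in\mathcal I_k\ :\ U_k\text{ is non-degenerate}\,\}.
\end{equation}
A change of chart composes $U_k$ with a linear isomorphism, so $\mathcal A$ does not depend on the chart. Every germ in $\mathcal A$ has order $l=k$.

\begin{prop}[Total instability criterion]\label{criterion}
Let $U\in\mathcal A$ and let $\mu$ satisfy \eqref{weak}. There are a neighbourhood $B$ of $p$ and a constant $T$ such that every motion starting in $B$ with energy $h<0$ leaves $B$ within time $T/|h|$.
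\end{prop}

Let $f$ be the restriction of $U_k$ to the unit sphere. On the sphere we have $|\nabla U_k|^2=k^2f^2+|\operatorname{grad}f|^2$, so non-degeneracy means that zero is a regular value of $f$. The criterion in \cite{Burgos} asks in addition that $f$ be a Morse function. Hence $\mathcal A$ contains the open and dense set constructed there. The non-generic criterion of that paper and its results on asymptotic directions are separate statements, which we do not treat.

\subsection{Some history of the argument}

Proving instability with the virial goes back to Lyapunov and Chetaev, see \cite{Chetaev}. Palamodov \cite{Pa77,Pa20} replaced the radial field by a vector field $V$ adapted to the potential. His work is the closest to ours: for $\mu=0$, total instability under the same non-degeneracy condition is \cite[Theorem 3]{Pa20}.

Correcting a Lyapunov function by a multiple of $\langle\nabla U,\dot x\rangle$ is also a classical device, usually associated with Chetaev. As we recall it, Kozlov \cite{Kozlov} subtracts a small multiple of $\nabla U$ from a field of Palamodov's type in order to handle viscous friction; we have not checked this against the original. We claim neither of these ideas, nor the standard dimension count in section \ref{generic_section}.

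Our contribution is to show that the homogeneous correction in \eqref{W_intro} absorbs the magnetic force and so gives the whole of Theorem \ref{main}. An identity such as $V(U)=U$ does not do this directly. It produces positive terms of size $|v|^2+|H|$, and these do not dominate the magnetic term, which is linear in $v$, when $v$ and $H$ are very small. The margin $|x|^k$ does.

Two recent papers treat neighbouring questions. Yuan \cite{Yuan} obtains Lyapunov instability at every non-minimum critical point of a real analytic potential, for the Euclidean metric and $\mu=0$. Enciso and Peralta-Salas \cite{EP} study Lyapunov stability in magnetic fields on $\R^3$ with no potential. Neither result asserts total instability.

\section{A virial function for Lagrangian systems}\label{virial_section}

Let $U\in\mathcal A$, let $\mu$ satisfy \eqref{weak}, and choose a chart centered at $p$ with $g_{ij}(0)=\delta_{ij}$. The symbols $\langle\cdot,\cdot\rangle$, $|\cdot|$ and $\nabla$ are Euclidean in this chart. Put $P=U_k$, $\mu=A_i\,dx^i$ and $F_{ab}=\partial_aA_b-\partial_bA_a$. Summing over repeated indices, the Euler--Lagrange equations are
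\begin{equation}\label{EL}
\dot x^i=v^i,\qquad \dot v^i\,=\,-g^{ia}\,\partial_aU\,-\,\Gamma^i_{ab}\,v^av^b\,+\,g^{ia}F_{ab}\,v^b,
\end{equation}
where $\Gamma^i_{ab}$ are the Christoffel symbols of $g$.

Fix $0<r_0\leq1$ such that $g$, $U$ and $\mu$ are defined on a neighbourhood of the closed ball $|x|\leq r_0$, and set
$$K\,=\,\{\,(x,v)\ :\ |x|\leq r_0,\ \ H(x,v)\leq0\,\}.$$
We write $O(|x|^s)$ for a quantity whose norm is at most a constant times $|x|^s$, with one constant for all points of $K$ where it is defined.

\begin{lema}\label{reduction}
The set $K$ is compact, and on it
$$v\,=\,O(|x|^{k/2}),\qquad \dot v\,=\,-\nabla P(x)+O(|x|^k).$$
\end{lema}
\begin{proof}
On $K$ we have $g_x(v,v)\leq-2U(x)=O(|x|^k)$. Since $g$ is uniformly positive definite on the closed ball, the first estimate and the compactness follow.

Now consider the three terms in \eqref{EL}. The first is $-\partial_iP+O(|x|^k)$, because $g^{ia}=\delta^{ia}+O(|x|)$, $\nabla U=\nabla P+O(|x|^k)$ and $\nabla P=O(|x|^{k-1})$. The second is quadratic in $v$ with bounded coefficients, hence $O(|x|^k)$. By \eqref{weak} we have $F_{ab}=O(|x|^{k/2})$, so the third is $O(|x|^k)$ too.
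\end{proof}

The field $Z(x)=|x|^{2-k}\,\nabla P(x)$ is smooth on $\R^n-\{0\}$ and positively homogeneous of degree one. Its differential is homogeneous of degree zero, hence bounded. Fix $\lambda>0$ that bounds the operator norm of $DZ$.

\begin{defi}
For $x\neq0$, the virial function is
$$W(x,v)\,=\,\langle V(x),v\rangle,\qquad V(x)\,=\,\lambda\,x-Z(x).$$
\end{defi}

By homogeneity and the choice of $\lambda$,
\begin{equation}\label{V1}
V(x)=O(|x|),\qquad \langle DV(x)\,v,v\rangle\,\geq\,0.
\end{equation}
In particular, $|W|$ is bounded on $K\cap\{x\neq0\}$ by some constant $w$.

Let $m$ be the minimum of $|\nabla P|^2$ on the unit sphere, which is positive by non-degeneracy. Then $|\nabla P(x)|^2\geq m|x|^{2k-2}$, and Euler's identity gives
\begin{equation}\label{V2}
-\langle V,\nabla P\rangle\,=\,-k\lambda P+|x|^{2-k}\,|\nabla P|^2\,\geq\,-k\lambda P+m\,|x|^k.
\end{equation}

\section{Genericity of the hypothesis}\label{generic_section}

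Let $\mathcal P$ be the vector space of homogeneous polynomials of degree $k$ on $\R^n$ and let $N$ be its dimension. We use the elementary case of Sard's Theorem, see \cite{GP}: the image of a smooth map from a manifold of dimension less than $N$ into $\R^N$ has measure zero.

\begin{lema}\label{forms}
The non-degenerate polynomials form an open and dense subset of $\mathcal P$.
\end{lema}
\begin{proof}
The minimum of $|\nabla P|$ on the unit sphere is continuous in $P$, which gives openness.

The linear map $Q\mapsto\nabla Q(e_1)$ from $\mathcal P$ to $\R^n$ is onto, since it takes $x_1^{k-1}x_j$ to a non-zero multiple of $e_j$. Its kernel $\mathcal P_0$ therefore has dimension $N-n$. For a unit vector $u$, let $R_u(x)=x-2\langle x,u\rangle u$ be the corresponding reflection.

Suppose that $\nabla P(q)=0$ with $|q|=1$. Replacing $q$ by $-q$ if necessary, we may assume $q\neq e_1$. For $u=(q-e_1)/|q-e_1|$, the reflection $R_u$ exchanges $e_1$ and $q$. Hence $Q=P\circ R_u$ lies in $\mathcal P_0$, and $P=Q\circ R_u$. Thus every degenerate polynomial lies in the image of the smooth map
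$$S^{n-1}\times\mathcal P_0\rightarrow\mathcal P,\qquad (u,Q)\mapsto Q\circ R_u.$$
The domain has dimension $N-1$, so the image has measure zero. This gives density.
\end{proof}

The topology on germs is defined as follows. For each open neighbourhood $\Omega$ of the origin in $\C^n$, the space $\mathcal O(\Omega)$ of holomorphic functions has the compact-open topology. The holomorphic germs have the direct limit topology. Complexification makes $\mathcal I_k$ a subset of this limit, and it is given the relative topology.

\begin{prop}\label{generic}
The set $\mathcal A$ is open and dense in $\mathcal I_k$.
\end{prop}
\begin{proof}
By Cauchy's estimates, each Taylor coefficient is continuous on every $\mathcal O(\Omega)$, hence on the direct limit. So $U\mapsto U_k$ is continuous, and $\mathcal A$ is open by Lemma \ref{forms}.

Given $U\in\mathcal I_k$, the same lemma provides non-degenerate polynomials $P_j\rightarrow U_k$. The germs $U+(P_j-U_k)$ belong to $\mathcal A$. They converge to $U$ in $\mathcal O(\Omega)$ for any $\Omega$ to which $U$ extends, and hence in $\mathcal I_k$.
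\end{proof}

\section{Total instability}\label{instability_section}

We keep the hypotheses and notation of section \ref{virial_section}. The two results stated in the introduction follow from one inequality.

\begin{prop}[Virial inequality]\label{inequality}
There is $0<\rho\leq r_0$ such that the derivative of $W$ along the flow satisfies
\begin{equation}\label{key}
\dot W\,\geq\,k\lambda\,|H|+\frac m2\,|x|^k\qquad\text{whenever}\quad 0<|x|\leq\rho,\quad H\leq0.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $B=\{|x|<\rho\}$ and consider a motion starting in $B$ with energy $h<0$. It never meets $x=0$, since $U(x)\leq h$ along it. While it remains in $B$, its orbit lies in the compact set $K$, so the solution cannot cease to exist before leaving $B$. If it remains in $B$ during $[0,t]$, then integrating \eqref{key} gives
$$k\lambda\,|h|\,t\,\leq\,W(x(t),v(t))-W(x(0),v(0))\,\leq\,2w.$$
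The statement follows with $T=2w/(k\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the set \eqref{setA} and apply Propositions \ref{generic} and \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inequality}]
There are positive constants $C_1$ and $C_2$ such that, at every point of $K$ with $x\neq0$,
\begin{align*}
\dot W\,&=\,\langle DV(x)\,v,v\rangle+\langle V,\dot v\rangle\\
&\geq\,-\langle V,\nabla P\rangle-C_1|x|^{k+1}
&&\text{by \eqref{V1} and Lemma \ref{reduction},}\\
&\geq\,-k\lambda P+m|x|^k-C_1|x|^{k+1}
&&\text{by \eqref{V2},}\\
&\geq\,-k\lambda U+m|x|^k-C_2|x|^{k+1}
&&\text{since }U-P=O(|x|^{k+1}).
\end{align*}
On $K$ we have $-U\geq-H=|H|$. Taking $\rho=\min\{r_0,\,m/(2C_2)\}$ gives \eqref{key}.
\end{proof}

\appendix

\section{Confined orbits and the magnetic threshold}

Nothing in this appendix is needed for Theorem \ref{main}.

Burgos derives his criterion from a property he calls mechanical tightness: an orbit with $H\leq0$ confined near $p$ has $(p,0)$ in its omega-limit set. The virial inequality recovers this and gives convergence.

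\begin{cor}
Under the hypotheses of Proposition \ref{criterion}, every positive orbit with $H\leq0$ contained in $TB$ converges to $(p,0)$.
\end{cor}
\begin{proof}
If $x=0$ at some time, then $H\leq0$ forces $v=0$, and the orbit is the equilibrium. Otherwise \eqref{key} gives $\int_0^\infty|x(t)|^k\,dt\leq4w/m$. The integrand is Lipschitz in $t$ because $x$ and $v$ are bounded, and an integrable Lipschitz function tends to zero. Thus $x\rightarrow0$, and $v\rightarrow0$ by Lemma \ref{reduction}.
\end{proof}

The proof also tolerates a stronger magnetic field when $k$ is odd.

\begin{prop}
Proposition \ref{criterion} and Theorem \ref{main} remain true with $d>l/2$ in place of \eqref{weak}. Proposition \ref{criterion} is false in general under the condition $d\geq l/2$.
\end{prop}
\begin{proof}
Recall that $l=k$. If $d>k/2$, then $d\geq(k+1)/2$, so the last term of \eqref{EL} is $O(|x|^{k-1/2})$ on $K$. The errors in the proof of Proposition \ref{inequality} become $O(|x|^{k+1/2})$, and $m|x|^k/2$ still absorbs them for small $\rho$. The rest of the argument is unchanged.

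For the second assertion, take the Euclidean plane with
$$U=-|x|^2/2,\qquad \mu=\tfrac54\,(x_1\,dx_2-x_2\,dx_1).$$
Here $U$ is non-degenerate, $l=2$ and $d=1$. With $z=x_1+ix_2$, the equation of motion is $\ddot z=z-\tfrac52\,i\,\dot z$. For every $\varepsilon>0$, the curve $z(t)=\varepsilon e^{-it/2}$ is a solution of energy $-3\varepsilon^2/8$ that stays at distance $\varepsilon$ from the origin. This is the classical gyroscopic stabilization of a maximum.
\end{proof}

\end{document}
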